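\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Trp}{\operatorname{Tr}^{+}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
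\newtheorem{nota}[thm]{Notation}
\newtheorem{sett}[thm]{Setting}
\numberwithin{equation}{section}

\title[Analyticity under degenerate Wentzell boundary conditions]{Analyticity of semigroups under degenerate Wentzell boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a second order elliptic operator on a compact manifold $M$ with a local Wentzell boundary condition in which the boundary diffusion, the reflection and the viscosity may all degenerate. We ask when the associated Feller semigroup on $\rC(M)$ is analytic. For boundary conditions of finite type we show that this happens if and only if the tangential drift satisfies an explicit pointwise inequality. This covers all conditions of H\"ormander type, and all conditions given by real-analytic vector fields and a nontrivial real-analytic reflection coefficient. For an arbitrary smooth boundary diffusion we show that strictly positive reflection always yields analyticity. For dynamic conditions of this kind we compute the exact angle. It may be smaller than $\frac\pi2$, and it involves Melin's positive trace.
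\end{abstract}
\maketitle

\section{Introduction}

Wentzell \cite{Wen59} determined the boundary conditions under which an elliptic operator $A$ can generate a Feller semigroup. Those without jumps read
\begin{equation}\label{eq:W}
\delta\cdot Au=\dv(\alpha\nabla u)+\beta u-\mu\cdot\partial_\nu u+\gamma u
\quad\text{on the boundary }\Gamma .
\end{equation}
The tensor $\alpha\ge0$ and the vector field $\beta$ describe diffusion and drift along $\Gamma$. The functions $\mu\ge0$, $\delta\ge0$ and $\gamma\le0$ describe reflection, viscosity and absorption. The semigroup has been constructed in great generality, see \cite{SU65}, \cite{BCP68} and, for degenerate conditions, \cite{Tai79}, \cite{Tai88}, \cite{Cat92}.

Much less is known about its analyticity. For $\delta=0$ and regular first order conditions it was proved in \cite{Ste80}. For $\delta=1$, Binz and Engel \cite{BE19} showed that it is equivalent to analyticity of the semigroup generated by a Dirichlet-to-Neumann operator $N$. Concrete results are available when $N$ is \emph{elliptic}. This is the case if $\alpha=0$ and $\mu>0$, see \cite{Esc94}, \cite{Eng03}, \cite{EF05}, \cite{BtE}, and if $\alpha$ is positive definite, see \cite{FGGOR10}, \cite{BE19}, \cite{Bin20b}. For degenerate $\alpha$ and $\delta=0$, analyticity on $\rL^2$ is obtained in \cite{Tai20}. If $\mu=0$, $\beta=0$ and $\alpha$ is subelliptic, the heat kernel bounds of \cite{JS86} apply to $N$. Here we treat \eqref{eq:W} without assuming ellipticity or symmetry at the boundary, and we obtain necessary and sufficient conditions.

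\smallskip
An example shows what has to be expected. Let $A=\Delta$ on the unit ball of $\R^4$, and let $X_1,X_2,X_3$ be orthonormal left invariant fields on $S^3$ with $[X_1,X_2]=2X_3$. For constants $a,\mu\ge0$ and $p\ne0$ impose
\begin{equation}\label{eq:ball}
\Delta u=a\,(X_1^2+X_2^2)u+p\,X_3u-\mu\,\partial_\nu u\quad\text{on }S^3 .
\end{equation}
Then $N$ has the eigenvalues $-(\mu+2a\pm ip)\,l$, $l=0,1,2,\dots$ Hence the angle of analyticity is at most $\arctan\frac{\mu+2a}{|p|}$, and the drift is not a perturbation of relative bound $0$. It has to be balanced by the reflection $\mu$ and by the term $2a$, which comes from a commutator.

\smallskip
We prove that this mechanism decides the question in general. Let $\alpha=\sum X_j\otimes X_j$. Give weight $1$ to the $X_j$ and weight $2$ to the fields $\mu T$, with $T$ tangent to $\Gamma$. Under a finite type assumption, Theorem~\ref{thm:A} states that the semigroup is analytic if and only if
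\[
|\langle\beta(x),\xi\rangle|\le C\Bigl(1+\sum_Z|\langle Z(x),\xi\rangle|^{2/d(Z)}\Bigr)\quad\text{on }T^*\Gamma,
\]
where $Z$ runs through finitely many commutators of these fields and $d(Z)$ is the weight of $Z$. Theorem~\ref{thm:B} admits every smooth $\alpha\ge0$. It implies that \emph{every} condition \eqref{eq:W} with $\mu>0$ gives an analytic semigroup, and for $\delta>0$ it determines the angle. In particular the bound found for \eqref{eq:ball} is attained.

\smallskip
The resolvent estimate is proved by contradiction and rescaling at a maximum point, as in \cite{AG13}. We use the scaling maps of Nagel, Stein and Wainger \cite{NSW85} in the form given by Street \cite{Str11}, the truncation method of Stampacchia \cite{Sta65}, and Melin's inequality \cite{Mel71}. Taira has used the latter for the solvability of such boundary problems, cf.\ \cite{Tai79}, \cite{Tai20}. The main difficulty is that $N$ is nonlocal, with tails too heavy for a localization by weights. We estimate instead the supremum of all local mean squares at a large multiple of the natural scale, and show that it is bounded by a small multiple of itself.

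\smallskip
Section~\ref{sec:set} fixes the setting, and Section~\ref{sec:main} contains the two theorems. The geometric tools are developed in Section~\ref{sec:scal} and the resolvent estimate in Section~\ref{sec:res}. In Section~\ref{sec:nec} we derive the necessary conditions and complete the proofs. Section~\ref{sec:ex} gives examples.

\section{The Setting}\label{sec:set}

\begin{sett}\label{set}
All of the following data are real and $\rC^\infty$.
\begin{enumerate}[(i)]
\item $M$ is a compact connected Riemannian manifold with boundary $\Gamma\neq\emptyset$ and outer unit normal $\nu$, and $m:=\dim\Gamma\ge1$.
\item $A=\Delta+b+c$, with a vector field $b$ and a function $c\le0$.
\item $Bu=\dv(\alpha\nabla u)+\beta u-\mu\,\partial_\nu u+\gamma u$ on $\Gamma$. Here $\alpha(x,\xi)$ is a nonnegative quadratic form on $T^*\Gamma$, $\beta$ is a vector field on $\Gamma$, $\mu\ge0$ and $\gamma\le0$.
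\item $\delta\ge0$ satisfies the transversality condition $\mu+\delta>0$ on $\Gamma$.
\end{enumerate}
\end{sett}

For a suitable metric, (ii) covers all smooth strictly elliptic operators with $A1\le0$. We denote the supremum norm by $\|\cdot\|$ and define $A^B$ as the closure in $\rC(M)$ of $A$ on
\[
\sD:=\{u\in\rC^2(M):\delta Au=Bu\text{ on }\Gamma\}.
\]

\begin{nota}
Near $\Gamma$ we use normal coordinates $(x,y)\in\Gamma\times[0,y_0]$. We extend $\mu$ to a smooth nonnegative function on $M$ which is independent of $y$ for $y\le y_0$. By $A_0$ we denote the Dirichlet realization of $A$ in $\rC(M)$, and $L_\lambda\varphi$ is the solution of $Au=\lambda u$, $u|_\Gamma=\varphi$. The \emph{Dirichlet-to-Neumann operator} is $N:=BL_0$ on $\rC^\infty(\Gamma)$. We write $\lesssim$ and $\approx$ for estimates up to constants, $\Ba$ for the open unit ball of $\R^m$, and
\begin{gather*}
q(u,w):=\int_M\mu\,\nabla u\cdot\nabla\bar w+\int_\Gamma\alpha\nabla u\cdot\nabla\bar w,\qquad
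(u,w)_*:=\int_M\mu u\bar w+\int_\Gamma\delta u\bar w,\\
q(u):=q(u,u),\qquad \|u\|_*^2:=(u,u)_*,\qquad |u|_2^2:=\int_M|u|^2+\int_\Gamma|u|^2 .
\end{gather*}
\end{nota}

We use the following classical facts. Let $\omega<\pi$. If $|\arg\lambda|\le\omega$ and $|\lambda|$ is large, then $\lambda\in\rho(A_0)$ and $|\lambda|\|v\|+|\lambda|^{1/2}\|\nabla v\|\lesssim\|(\lambda-A)v\|$ on $D(A_0)$, see \cite{Ste74}, \cite{Bin20a}. For $u\in\rC^2(M)$ with trace $\varphi$ this gives
\begin{equation}\label{eq:dir}
|\lambda|\,\|u-L_0\varphi\|+|\lambda|^{1/2}\|\nabla(u-L_0\varphi)\|\lesssim\|(\lambda-A)u\|+|\lambda|\,\|\varphi\| .
\end{equation}
The Poisson kernel is positive, has mass at most one and satisfies the usual bound. Hence
\begin{equation}\label{eq:poi}
|L_0\varphi(z)|^2\lesssim\int_\Gamma\frac{\dist(z,\Gamma)}{\dist(z,x)^{m+1}}\,|\varphi(x)|^2\,dx ,
\end{equation}
and $L_0:\rL^2(\Gamma)\to\rL^2(M)$ is bounded. The operator $\partial_\nu L_\lambda$ is a classical pseudodifferential operator with principal symbol $|\xi|$, and $\partial_\nu(L_\lambda-L_0)$ has order $-1$. The square root of a smooth nonnegative function or matrix is locally Lipschitz \cite[Thm.~5.2.3]{SV79}. Finally, for $u\in\rC^2(M)$ and Lipschitz $w$, Green's formula yields
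\begin{equation}\label{eq:green}
-\int_M\mu\,Au\,\bar w-\int_\Gamma Bu\,\bar w
=q(u,w)+\int_M(Eu-\mu cu)\bar w-\int_\Gamma(\beta u+\gamma u)\bar w ,
\end{equation}
where the field $E:=\nabla\mu-\mu b$ satisfies $|E|\lesssim\sqrt\mu$. For $u\in\sD$ the left hand side is $-(Au,w)_*$.

\smallskip
Existence of the semigroup is essentially known from the works quoted above. We include a proof by elliptic regularization that covers all of Setting~\ref{set}.

\begin{prop}
$A^B$ generates a positive contraction semigroup on $\rC(M)$.
\end{prop}

\begin{proof}
Let $\lambda>0$, let $u\in\sD$ be real, $f:=(\lambda-A)u$ and $w:=u-\|f^+\|/\lambda$. Then $(\lambda-A)w\le0$ and $\lambda\delta w-Bw\le0$. The first inequality excludes a positive maximum of $w$ in the interior. The second one, Hopf's lemma and $\mu+\delta>0$ exclude it on $\Gamma$. Hence $\lambda u\le\|f^+\|$. This gives dissipativity, and positivity of the resolvent once it exists.

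Given $u\in\rC^\infty(M)$, add to it $p_1(x)y+p_2(x)y^2$, cut off in an arbitrarily thin layer. Since $\mu+\delta>0$, smooth $p_1,p_2$ can be chosen so that the sum lies in $\sD$. Thus $\sD$ is dense.

It remains to solve $(\lambda-A)u=f$ in $\sD$ for smooth $f$ and large $\lambda$. Replace $B$ by $B_\eps:=B+\eps\Delta_\Gamma$ and put $u_\eps=R(\lambda,A_0)f+L_\lambda\varphi_\eps$. The boundary condition becomes
\[
(\lambda\delta-B_\eps L_\lambda)\varphi_\eps=g:=\delta f+BR(\lambda,A_0)f .
\]
The operator on the left is elliptic of index $0$, and injective by the first paragraph. So there is a smooth solution, and $\lambda\|\varphi_\eps\|\le\|f\|$. Fix $s>\frac m2+3$ and let $J:=(1-\Delta_\Gamma)^{1/2}$, $\psi:=J^s\varphi_\eps$. The first order operators $\beta$ and $[J^s,\dv\alpha\nabla]J^{-s}$ have imaginary principal symbols. Therefore
\[
\Re\int_\Gamma J^sg\,\bar\psi\ge\int_\Gamma\bigl(\mu|J^{1/2}\psi|^2+\lambda\delta|\psi|^2\bigr)-C\|\psi\|_{\rL^2}^2-C_\lambda\|\psi\|^2_{\rH^{-1/2}},
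\]
with $C$ independent of $\lambda,\eps$ and $C_\lambda$ independent of $\eps$. Since $[J^{1/2},\mu]$ has order $-\frac12$, interpolation gives $\lambda\|\mu\psi\|_{\rL^2}^2\le\int\mu|J^{1/2}\psi|^2+C_\lambda\|\psi\|^2_{\rH^{-1/2}}$. If $\lambda(\mu^2+\delta)\ge C+1$, we obtain $\|\varphi_\eps\|_{\rH^s}\lesssim\|g\|_{\rH^s}+\|\varphi_\eps\|_{\rH^{s-1/2}}$. By interpolation $(\varphi_\eps)$ is bounded in $\rH^s$. A subsequence converges in $\rC^3(\Gamma)$ as $\eps\to0$ and yields the solution. The Lumer--Phillips theorem finishes the proof.
\end{proof}

Analyticity is now expressed by the estimate
\begin{equation}\label{eq:res}
|\lambda|\,\|u\|\le C\,\|(\lambda-A)u\|\quad\text{for all }u\in\sD .
\end{equation}
The semigroup is analytic if and only if \eqref{eq:res} holds for all large imaginary $\lambda$, cf.\ \cite[Cor.~3.7.18]{ABHN01}. Its angle is at least $\theta>0$ if and only if \eqref{eq:res} holds for large $\lambda$ in each sector $|\arg\lambda|\le\omega<\frac\pi2+\theta$.

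\section{The Main Results}\label{sec:main}

Suppose first that $\alpha(x,\xi)=\sum_j\langle X_j(x),\xi\rangle^2$ for finitely many smooth vector fields $X_j$ on $\Gamma$. Choose finitely many smooth fields $T_i$ which span $T\Gamma$ everywhere, and put $Y_i:=\mu T_i$. We assign the weights
\[
d(X_j):=1,\qquad d(Y_i):=2,\qquad d(\beta):=2,\qquad d([Z,Z']):=d(Z)+d(Z').
\]
A \emph{commutator} is one of the fields $X_j,Y_i,\beta$, or an iterated bracket of them.

\begin{defn}
The boundary condition is of \emph{finite type} if $\alpha$ has the above form and
\begin{enumerate}[(i)]
\item for some $s\ge2$, every commutator is a linear combination, with smooth coefficients, of the finite list $\sZ$ of commutators of weight at most $s$;
\item the fields in $\sZ$ span the tangent space on a dense set $\Gamma_0\subseteq\Gamma$.
\end{enumerate}
We write $\sZ'$ for the commutators in $\sZ$ which are formed from the $X_j$ and $Y_i$ alone.
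\end{defn}

The choice of the $T_i$ is irrelevant. Both conditions hold if $X_j,Y_i,\beta$ satisfy H\"ormander's bracket condition. They also hold if $\Gamma,X_j,\beta,\mu$ are real-analytic and $\mu$ vanishes identically on no component of $\Gamma$. Indeed, (i) then follows from the Noether property of analytic germs and compactness, and $\Gamma_0\supseteq\{\mu>0\}$.

\begin{thm}\label{thm:A}
For a boundary condition of finite type the following are equivalent.
\begin{enumerate}[(a)]
\item $A^B$ generates an analytic semigroup on $\rC(M)$.
\item For each compact $K\subseteq\{\delta>0\}$ there is $C$ such that $|\tau|\,\|\varphi\|\le C\|(i\tau\delta-N)\varphi\|$ for all real $\tau$ with $|\tau|\ge C$ and all $\varphi\in\rC^\infty(\Gamma)$ supported in $K$.
\item There is $C$ such that
\begin{equation}\label{eq:drift}
|\langle\beta(x),\xi\rangle|\le C\Bigl(1+\sum_{Z\in\sZ'}|\langle Z(x),\xi\rangle|^{2/d(Z)}\Bigr)\quad\text{for all }(x,\xi)\in T^*\Gamma .
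\end{equation}
\end{enumerate}
\end{thm}

Now let $\alpha\ge0$ be arbitrary, and let $\Sigma:=\{(x,\xi)\in T^*\Gamma:|\xi|=1,\ \alpha(x,\xi)=0\}$. At a point of $\Sigma$ the Taylor expansion of $\alpha$ begins with a nonnegative quadratic form $Q$ on $\R^{2m}$. In suitable linear symplectic coordinates
\begin{equation}\label{eq:nf}
Q=\sum_{j\le k}\omega_j(x_j^2+\xi_j^2)+\sum_{k<j\le l}x_j^2,\qquad\omega_j>0,
\end{equation}
see \cite[Thm.~21.5.3]{Hor85}. Melin's \emph{positive trace} $\Trp(x,\xi):=\sum\omega_j$ is continuous on $\Sigma$. If $\alpha$ is a sum of squares, it is half the sum of the singular values of the matrix $(\langle[X_i,X_j](x),\xi\rangle)_{i,j}$. We put
\[
\mm(x,\xi):=\mu(x)+\Trp(x,\xi)-i\langle\beta(x),\xi\rangle,\qquad(x,\xi)\in\Sigma .
\]
Suprema over the empty set are understood to be $0$.

\begin{thm}\label{thm:B}
Assume that $\mm$ has no zero on $\Sigma$. Then the following are equivalent.
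\begin{enumerate}[(a)]
\item $A^B$ generates an analytic semigroup on $\rC(M)$.
\item $\mu+\Trp>0$ on $\Sigma$.
\end{enumerate}
In this case the angle $\theta$ of the semigroup satisfies
\begin{equation}\label{eq:angle}
\sup_{(x,\xi)\in\Sigma,\ \delta(x)>0}|\arg\mm(x,\xi)|\ \le\ \frac\pi2-\theta\ \le\sup_{(x,\xi)\in\Sigma,\ x\in\supp\delta}|\arg\mm(x,\xi)| .
\end{equation}
In particular, if $\delta>0$ on $\Gamma$, then
\[
\cot\theta=\sup_{(x,\xi)\in\Sigma}\frac{|\langle\beta(x),\xi\rangle|}{\mu(x)+\Trp(x,\xi)} .
\]
\end{thm}

Both theorems are proved in Section~\ref{sec:nec}, after a series of auxiliary results.

\section{Scaling Systems}\label{sec:scal}

Fix $x_\infty\in\Gamma$ and coordinates on $\Gamma$ near $x_\infty$. In this section $x$ is close to $x_\infty$, $r>0$ is small, and constants are independent of $x$ and $r$. The following definition isolates what the resolvent estimate needs.

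\begin{defn}
Let $G_r(x,\xi)$ be nonnegative quadratic forms in $\xi$, and put
\[
\ell(x,r):=\min\Bigl\{r^2,\ \min_{|\xi|=1}G_r(x,\xi)^{1/2}\Bigr\}.
\]
Call $x$ \emph{regular} if $\ell(x,r)>0$. A diffeomorphism $\Psi$ of $\Ba$ onto an open set is an \emph{$r$-chart with constant $K$} if $K^{-1}|\Xi|^2\le G_r(\Psi(X),D\Psi(X)^{-T}\Xi)\le K|\Xi|^2$ for all $X\in\Ba$, $\Xi\in\R^m$. We call $(G_r)$ a \emph{scaling system} if the following holds.
\begin{enumerate}[(S1)]
\item $G_r\lesssim r^2|\xi|^2$ and $|G_r(x,\xi)^{1/2}-G_r(x',\xi)^{1/2}|\lesssim r|x-x'||\xi|$. Moreover, $G_r\le G_{Rr}\le C_RG_r$ for $R\ge1$.
\item $r^2\alpha(x,\xi)+r^4\mu(x)^2|\xi|^2+r^4\langle\beta(x),\xi\rangle^2\lesssim G_r(x,\xi)$.
\item For regular $x$ there are a number $V>0$ and an $r$-chart $\Phi=\Phi_{x,r}$ with uniform constant such that $\Phi(0)=x$, $|\det D\Phi|\approx V$ and $\ell(\Phi(\cdot),r)\approx\ell:=\ell(x,r)$. Every $\zeta=\zeta_0\circ\Phi^{-1}$ satisfies
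\[
\ell^2|D^2\zeta|+r^2|\dv(\alpha\nabla\zeta)|\lesssim\|\zeta_0\|_{\rC^2(\Ba)} .
\]
\item There is $\eps\in(0,\frac12)$ such that every Lipschitz function $w$ on $M$ supported in $\Phi(\frac12\overline\Ba)\times[0,2r]$ satisfies
\[
V\,\|w(\Phi(\cdot),0)\|^2_{\rH^\eps(\R^m)}\lesssim r^2q(w)+|w|_2^2 .
\]
\end{enumerate}
\end{defn}

By (S1), regularity does not depend on $r$, and $\Phi(\Ba)$ has diameter $\lesssim r$. By (S2) and (S3) we have on $\Phi(\Ba)$
\begin{equation}\label{eq:grad}
\mu\lesssim\ell r^{-2},\qquad \ell|\nabla\zeta|+r\,|\alpha^{1/2}\nabla\zeta|+r^2|\beta\zeta|\lesssim|\nabla\zeta_0|\circ\Phi^{-1}.
\end{equation}

\begin{lem}\label{lem:cover}
If $\Psi$ is an $r$-chart with constant $K$ and $F\ge0$, then
\[
\int_\Ba F\circ\Psi\le C_K\sup_{x\in\Psi(\Ba)}\int_{\frac14\Ba}F\circ\Phi_{x,r}.
\]
\end{lem}

\begin{proof}
Cover $\Ba$ by a bounded number of convex subsets $U_i$ of small diameter, and pick $x_i\in\Psi(U_i)$. In the Riemannian metric dual to $G_r$, each point of $\Psi(U_i)$ is joined to $x_i$ by a short curve. Such a curve cannot leave $\Phi_{x_i,r}(\frac14\Ba)$. On $U_i$ the Jacobian of $\Phi_{x_i,r}^{-1}\circ\Psi$ is bounded above and below in terms of $K$, and the claim follows.
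\end{proof}

\subsection{The case $\mu+\Trp>0$}

Let $\Sigma_\infty$ be the fibre of $\Sigma$ over $x_\infty$. We use Melin's inequality in the following form, see \cite{Mel71}, \cite[Thm.~22.3.3]{Hor85}. If $S$ is a classical first order pseudodifferential operator on $\Gamma$ whose principal symbol $s_1$ satisfies $\Re s_1+\Trp>0$ on $\Sigma$, then for some $c_0>0$
\[
\Re\int_\Gamma\bigl(-\dv(\alpha\nabla\varphi)+S\varphi\bigr)\bar\varphi\ge c_0\|\varphi\|^2_{\rH^{1/2}}-C\|\varphi\|^2_{\rL^2}.
\]

\begin{lem}\label{lem:melin}
Let $\kappa>0$ and $|\Im\mm|<\kappa\Re\mm$ on $\Sigma_\infty$. Then there are $c_0,C_0>0$ such that all Lipschitz functions $v$ on $M$ supported near $x_\infty$ satisfy
\[
c_0\|v\|^2_{\rH^{1/2}(\Gamma)}+\kappa^{-1}\Bigl|\Im\int_\Gamma(\beta v)\bar v\Bigr|\le q(v)+C_0|v|_2^2 .
\]
\end{lem}

\begin{proof}
The hypothesis persists over a small closed ball around $x_\infty$. We add to $\alpha$ a nonnegative multiple of the metric which vanishes exactly on this ball. So we may assume the hypothesis on all of $\Sigma$. For small $\eps>0$ the smooth function $a:=(1-\eps)^{1/2}\mu(\mu+\eps)^{-1/2}$ then satisfies $|\langle\beta,\xi\rangle|<\kappa(a^2+\Trp)$ on $\Sigma$. Let $\Lambda$ be the Dirichlet-to-Neumann map of $\Delta$. Since $a^2\le(1-\eps)\mu$, Dirichlet's principle gives
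\[
\int_\Gamma\Lambda(av)\,\overline{av}\le\int_M|\nabla(av)|^2\le\int_M\mu|\nabla v|^2+C|v|_2^2 .
\]
Now apply Melin's inequality, which extends to $\rH^1(\Gamma)$ by density, to $S=a\Lambda a\pm i\kappa^{-1}\beta$.
\end{proof}

\begin{lem}\label{lem:ell}
If $\Re\mm>0$ on $\Sigma_\infty$, then $G_r:=r^2\alpha+r^4|\xi|^2$ is a scaling system with $\ell=r^2$.
\end{lem}

\begin{proof}
Since $\sigma:=\alpha^{1/2}$ is Lipschitz, (S1) and (S2) hold. Together with $G_r^{1/2}\ge r^2|\xi|$, (S1) shows $G_r(x',\cdot)\approx G_r(x,\cdot)$ for $|x'-x|\lesssim r$. Hence (S3) holds for $\Phi(X):=x+PX$ and $V:=\det P$, where $P:=(r^2\alpha(x)+r^4)^{1/2}$.

For (S4) let $\varphi$ be the trace of $w$. Then
\[
\sigma(x)\nabla\varphi=\sigma\nabla\varphi+\varphi\dv\sigma+\dv\bigl((\sigma(x)-\sigma)\varphi\bigr),
\]
and $|\sigma(x)-\sigma|\lesssim r$ on $\supp\varphi$. Put $t:=1+r^2|\xi|$. Plancherel's theorem and Lemma~\ref{lem:melin} give
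\[
\int\bigl(r^2\alpha(x,\xi)\,t^{-2}+t\bigr)|\hat\varphi(\xi)|^2\,d\xi\lesssim r^2q(w)+|w|_2^2 .
\]
By Young's inequality, $(1+|P\xi|^2)^{1/3}\le(1+|P\xi|^2)t^{-2}+t\le r^2\alpha(x,\xi)t^{-2}+2t$. This proves (S4) with $\eps=\frac13$.
\end{proof}

\subsection{Boundary conditions of finite type}

In this subsection the boundary condition is of finite type. We put
\[
G_r:=\sum_{Z\in\sZ}r^{2d(Z)}\langle Z(x),\xi\rangle^2,\qquad G'_r:=\sum_{Z\in\sZ'}r^{2d(Z)}\langle Z(x),\xi\rangle^2,
\]
and consider the condition
\begin{equation}\label{eq:U}
G_r\lesssim G_r'\quad\text{on }T^*\Gamma,\text{ uniformly for small }r .
\end{equation}
The brackets of the fields $r^{d(Z)}Z$, $Z\in\sZ$, are combinations of these fields, with coefficients bounded in $\rC^\infty$ uniformly in $r$. So the quantitative Frobenius theorem \cite[Thm.~4.1]{Str11} applies. For every $x\in\Gamma_0$ it provides a diffeomorphism $\Phi=\Phi_{x,r}$ of $\Ba$ onto an open set with the following properties, uniformly in $x$ and $r$:
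\begin{itemize}
\item $\Phi(0)=x$ and $|\det D\Phi|\approx V:=|\det D\Phi(0)|$;
\item the fields $\tilde Z:=\Phi^*(r^{d(Z)}Z)$, $Z\in\sZ$, are bounded in every $\rC^k(\Ba)$;
\item these fields span uniformly, that is, $\Phi$ is an $r$-chart.
\end{itemize}

\begin{lem}\label{lem:ft}
If \eqref{eq:U} holds, then $(G_r)$ is a scaling system at every $x_\infty\in\Gamma$.
\end{lem}

\begin{proof}
(S1) and (S2) are clear, and so is the bound for $\dv\alpha\nabla=\sum_j(X_j^2+(\dv X_j)X_j)$ in (S3). Let $U_i:=\Phi^*\partial_i$ and $|U|:=\sum_i|U_i|$. Then $|[\tilde Z,U_i]|\lesssim|U|$. As the $\tilde Z$ are bounded in $\rC^1$ and span uniformly, we get $|\nabla U_i|\lesssim|U|$. By Gronwall's lemma $|U|\approx|U(0)|$ on $\Ba$. Since $|U|^{-1}\approx\min_{|\xi|=1}G_r(\Phi(\cdot),\xi)^{1/2}$, the rest of (S3) follows.

For (S4), note first that $\|w\circ e^{tX_j}-w\|^2_{\rL^2(\Gamma)}\lesssim t^2q(w)$. Next let $t>0$ be small, $\mu(x)>0$ and $x_\tau:=e^{\pm\tau Y_i}x$. Then $\mu(x_\tau)\approx\mu(x)$ for $0\le\tau\le t$. We join $(x,0)$ to $(x_t,0)$ by moving up to a height $y<t\mu(x)$, along the flow, and down again. Averaging over $y$ gives
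\begin{align*}
|w(x_t,0)-w(x,0)|^2\lesssim{}&t\mu(x)\int_0^{y_0}\bigl(|\nabla w(x,y)|^2+|\nabla w(x_t,y)|^2\bigr)dy\\
&+\int_0^t\int_0^{y_0}\mu(x_\tau)|\nabla w(x_\tau,y)|^2\,dy\,d\tau .
\end{align*}
Zeros of $\mu$ are fixed by the flow. Integration over $x$ thus yields $\|w\circ e^{tY_i}-w\|^2_{\rL^2(\Gamma)}\lesssim|t|\,q(w)$. For $W:=w(\Phi(\cdot),0)$ we conclude that
\[
\|W\circ e^{t\tilde Z}-W\|_{\rL^2}\le|t|^{1/2}a\quad\text{for small $|t|$ and }Z\in\{X_j,Y_i\},\qquad a^2:=Cr^2q(w)/V .
\]
By \eqref{eq:U} the brackets of these $\tilde Z$ of length at most $s$ span uniformly. In this situation H\"ormander's theorem \cite[Thm.~4.3]{Hor67} gives $\|W\|_{\rH^\eps}\lesssim a+\|W\|_{\rL^2}$ for $\eps<\frac1{2s}$. Its constant depends only on $\rC^k$-bounds for the fields and on the constant of uniform spanning. This proves (S4).
\end{proof}

If \eqref{eq:U} fails, then in a scaling limit there is a coordinate which is moved only by the drift.

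\begin{lem}\label{lem:clock}
Suppose that \eqref{eq:U} fails. Then there are $r_k\to0$ and $x_k\in\Gamma_0$, $x_k\to x_\infty$, such that for $\Phi_k:=\Phi_{x_k,r_k}$ the following holds.
\begin{enumerate}[(i)]
\item For $Z\in\sZ$ the fields $\Phi_k^*(r_k^{d(Z)}Z)$ converge in $\rC^\infty(\Ba)$ to a field $\hat Z$.
\item There is a smooth real function $F$ near a point $X^0\in\Ba$ such that $\hat ZF=0$ for all $Z\in\sZ'$ and $\hat\beta F(X^0)=1$.
\item $\mu(x_\infty)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $r_k\to0$ and $(x_k,\xi_k)$ with $kG'_{r_k}(x_k,\xi_k)<G_{r_k}(x_k,\xi_k)$. By density we may take $x_k\in\Gamma_0$. Along a subsequence $x_k\to x_\infty$ and (i) holds. The $\hat Z$ with $Z\in\sZ$ span everywhere, whereas those with $Z\in\sZ'$ do not span at $0$. A commutator of weight greater than $s$ is a combination of commutators of lower weight, so its limit is $0$.

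Let $j_k:=|\det D\Phi_k|/V_k\approx1$. Then $\dv(j_k\tilde Z)=O(r_k)$ for $Z\in\sZ$. As these fields span, a subsequence of $(j_k)$ converges in $\rC^1_{\rm loc}$ to a function $j>0$, and $\dv(j\hat Z)=0$.

We claim that the $\hat Z$, $Z\in\sZ'$, span nowhere. Otherwise choose $Z_1,\dots,Z_m\in\sZ'$ of maximal total weight such that $D:=j\det(\hat Z_1,\dots,\hat Z_m)\not\equiv0$. By maximality,
\[
\hat ZD=\sum_{i}j\det(\hat Z_1,\dots,[\hat Z,\hat Z_i],\dots,\hat Z_m)=0\quad\text{for }Z\in\sZ'.
\]
So $D$ is locally constant on $\{D\ne0\}$. Since $\Ba$ is connected, $D$ is a nonzero constant. This contradicts $D(0)=0$.

On the open set where their rank is maximal, the $\hat Z$, $Z\in\sZ'$, therefore define an involutive distribution of rank less than $m$. The field $\hat\beta$ is not everywhere tangent to it, since otherwise all $\hat Z$, $Z\in\sZ$, would be. The Frobenius theorem gives (ii). If $\mu(x_\infty)>0$, then $\beta$ is a smooth combination of the $Y_i$ near $x_\infty$, and hence $\hat\beta F=0$. This proves (iii).
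\end{proof}

\section{The Resolvent Estimate}\label{sec:res}

\begin{prop}\label{prop:key}
Let $\omega<\pi$. Suppose that $u_k\in\sD$, $\lambda_k\in\C$ and $x_k\in\Gamma$ satisfy $|\arg\lambda_k|\le\omega$, $|\lambda_k|\to\infty$, $x_k\to x_\infty$ and
\[
u_k(x_k)=1,\qquad\sup_k\|u_k\|<\infty,\qquad\|(\lambda_k-A)u_k\|=o(|\lambda_k|).
\]
Then none of the following cases can occur.
\begin{enumerate}[(I)]
\item $\Re\mm>0$ and $|\arg\mm|<\pi-\omega$ on $\Sigma_\infty$.
\item $x_\infty\notin\supp\delta$.
\item The boundary condition is of finite type, \eqref{eq:U} holds, $x_k\in\Gamma_0$, $\delta(x_\infty)>0$ and $\Re\lambda_k=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that one of the cases occurs. In (I) and (II) we use the scaling system of Lemma~\ref{lem:ell}, noting that $\mu(x_\infty)>0$ in (II). In (III) we use that of Lemma~\ref{lem:ft}. We drop the index $k$ where possible and put $f:=(\lambda-A)u$. After passing to a subsequence, one of two regimes holds.
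\begin{itemize}
\item \emph{Boundary regime:} $\delta(x_k)|\lambda|^{1/2}\to\infty$. We put $r^{-2}:=|\lambda|\delta(x_k)$. Then $|\lambda|r^4=r^2/\delta(x_k)\to0$.
\item \emph{Bulk regime:} $\delta(x_k)|\lambda|^{1/2}$ is bounded. We put $r^{-4}:=|\lambda|$. Here $\delta(x_\infty)=0$, so $\mu(x_\infty)>0$ and we are not in case (III).
\end{itemize}
Recall that $\sqrt\delta$ is Lipschitz. Hence for each fixed $L$ and large $k$ we have in both regimes
\begin{equation}\label{eq:scale}
|\lambda|r^4\le1,\qquad|\lambda|\delta(x)\le C_Lr^{-2}\quad\text{for }|x-x_k|\le Lr .
\end{equation}
In the boundary regime we also have $|\lambda|\delta(x)\ge\frac12r^{-2}$ for these $x$. We proceed in four steps.

\begin{step}\label{s1}
$\int_\Ba|u_k(\Phi_{x_k,r}(X),0)|^2\,dX$ is bounded away from $0$.
\end{step}

\begin{proof}
Let $\Phi:=\Phi_{x_k,r}$, $\ell:=\ell(x_k,r)$ and $K_1:=\sup_k\|u_k\|$. On the cylinder $\Phi(\frac12\overline\Ba)\times[0,\ell]$ put
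\[
w:=\Re u-4K_1|\Phi^{-1}(x)|^2-K_2\bigl(2y/\ell-y^2/\ell^2\bigr).
\]
We have $|Au|\lesssim|\lambda|\le\ell^{-2}$. By (S3) and \eqref{eq:grad} we can thus fix $K_2\ge K_1$ so that $Aw\ge0$ for large $k$. From $Bu=\delta Au$, \eqref{eq:scale}, (S3) and \eqref{eq:grad} we get $|Bw|\lesssim r^{-2}$. Moreover $w(x_k,0)=1$, and $w\le0$ on the side and on the top of the cylinder.

For $0<t<1$ extend $w_t:=(w-t)^+$ by zero. Since $A(w-t)\ge0$, the maximum principle gives $w_t\le L_0(w_t|_\Gamma)$. Hence $|w_t|_2^2\lesssim\int_\Gamma w_t^2\lesssim\int_\Gamma w_t$. We apply \eqref{eq:green} to $w-t$ with test function $w_t$. As $2\int(\beta w_t)w_t=-\int(\dv\beta)w_t^2$ and $|E|\lesssim\sqrt\mu$, we obtain $q(w_t)\lesssim r^{-2}\int_\Gamma w_t$.

Let $W_t:=w_t(\Phi(\cdot),0)$ and $S(t):=\int W_t$. By (S4) and Sobolev's embedding, $\|W_t\|^2_{\rL^p}\lesssim S(t)$ for some $p>2$. The measure of $\{W_t>0\}$ is $-S'(t)$ for almost all $t$. So H\"older's inequality yields $S\lesssim(-S')^{a}$ with $a:=2-\frac2p>1$. Since $S>0$ on $(0,1)$, it follows that $-(S^{1-1/a})'\gtrsim1$ there. Hence $S(0+)\gtrsim1$, and the claim follows from $w_t\le|u|$.
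\end{proof}

Now fix $R\ge1$ and put $\rho:=Rr$. Let $x$ be a regular point with $|x-x_k|\le L\rho$, and let $\Phi,V,\ell$ belong to $(x,\rho)$. Define
\begin{align*}
I_k(x)&:=\int_{\frac14\Ba}|u(\Phi X,0)|^2\,dX,\qquad
J_k(x):=\frac1\ell\int_{\frac14\Ba}\int_0^{\rho}|u(\Phi X,y)|^2e^{-2y/\ell}\,dy\,dX,\\
h_k(x)&:=\int_{\Ba}\Bigl(|u(\Phi X,0)|^2+\frac1\ell\int_0^{2\rho}|u(\Phi X,y)|^2e^{-2y/\ell}\,dy\Bigr)dX .
\end{align*}
In the next two steps the constants are independent of $R$ and $L$, while $o(1)$ tends to $0$ as $k\to\infty$, uniformly in $x$, for fixed $R$ and $L$.

\begin{step}\label{s2}
$I_k(x)\lesssim R^{-\eps}h_k(x)+o(1)$. In the bulk regime the same bound holds for $J_k(x)$.
\end{step}

\begin{proof}
Take cut-off functions $\chi\in\rC_c^\infty(\frac12\Ba)$ and $\chi_1\in\rC_c^\infty[0,2)$ with values in $[0,1]$, equal to $1$ on $\frac14\Ba$ and on $[0,1]$, respectively. Put
\[
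\eta:=(\chi\circ\Phi^{-1})\,\chi_1(y/\rho)\,e^{-y/\ell},\qquad v:=\eta u,\qquad H:=V\rho^{-2}\bigl(h_k(x)+o(1)\bigr).
\]
By \eqref{eq:grad}, and by \eqref{eq:scale} for the last term, each of
\[
|v|_2^2,\quad\int_M\bigl(\mu|\nabla\eta|^2+\eta|\nabla\eta|\bigr)|u|^2,\quad
\int_\Gamma\bigl(|\alpha^{1/2}\nabla\eta|^2+|\beta\eta|\bigr)|u|^2,\quad|(f,\eta^2u)_*|
\]
is $\lesssim H$. We insert $w=\eta^2u$ in \eqref{eq:green} and use $\eta\nabla u=\nabla v-u\nabla\eta$. This gives
\begin{equation}\label{eq:cacc}
\Bigl|\lambda\|v\|_*^2+q(v)-i\Im\int_\Gamma(\beta v)\bar v\Bigr|\lesssim H+\sqrt{Hq(v)} .
\end{equation}
In the cases (I) and (II) we deduce
\begin{equation}\label{eq:en}
|\lambda|\,\|v\|_*^2+q(v)\lesssim H .
\end{equation}

\emph{Case} (I). Choose $\kappa$ as in Lemma~\ref{lem:melin} with $\omega+\arctan\kappa<\pi$. Then
\[
z:=q(v)+C_0|v|_2^2-i\Im\int_\Gamma(\beta v)\bar v
\]
satisfies $|\Im z|\le\kappa\Re z$. Hence $|\lambda|\|v\|_*^2+|z|\lesssim\bigl|\lambda\|v\|_*^2+z\bigr|$, and \eqref{eq:cacc} implies \eqref{eq:en}.

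\emph{Case} (II). We are in the bulk regime, so $\ell=\rho^2$ and $|\lambda|\ell^2=R^4$. We may assume that the metric is Euclidean at $x_\infty$. Regard $v$ as a function on the Euclidean half-space, with Laplacian $\Delta_e$ and norm $\|v\|_\lambda^2:=\int(|\lambda||v|^2+|\nabla v|^2)$. Write $v=v_1+v_0$, where
\[
\hat v_1(\xi,y):=e^{-yk_\lambda(\xi)}\hat v(\xi,0),\qquad k_\lambda(\xi):=(\lambda+|\xi|^2)^{1/2}.
\]
Since $\Re k_\lambda\approx|k_\lambda|\approx(|\lambda|+|\xi|^2)^{1/2}$, we have
\[
\Re\int\bigl(\lambda|v_1|^2+|\nabla v_1|^2\bigr)=\int\Re k_\lambda\,|\hat v(\xi,0)|^2\,d\xi\approx\|v_1\|^2_\lambda .
\]
The function $v_0$ lies in $\rH_0^1$. So $\|v_0\|_\lambda$ is bounded by a multiple of the norm of $(\lambda-\Delta_e)v$ in the dual of $(\rH^1_0,\|\cdot\|_\lambda)$. In this dual,
\[
(\lambda-A)v=\eta f-2\dv(u\nabla\eta)+(\Delta\eta-b\eta)u
\]
has norm $\lesssim H^{1/2}$. Since $\supp v$ shrinks to $x_\infty$, the norm of $(A-\Delta_e)v$ is $o(\|v\|_\lambda)$. Thus $\|v_0\|_\lambda^2\lesssim H+o(\|v\|^2_\lambda)$. Freezing $\mu$ and the metric at $x_\infty$ costs another $o(\|v\|_\lambda^2)$. We arrive at
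\[
\|v\|_\lambda^2\lesssim\Re\int_M\mu\bigl(\lambda|v|^2+|\nabla v|^2\bigr)+CH .
\]
As $\delta=0$ on $\supp v$, the real part of \eqref{eq:cacc} now gives \eqref{eq:en}.

In the boundary regime, \eqref{eq:en} and $|\lambda|\delta\ge\frac12R^2\rho^{-2}$ yield $R^2I_k(x)\lesssim h_k(x)+o(1)$. In the bulk regime $\mu\approx1$ on $\supp v$, and the trace inequality gives $|\lambda|^{1/2}\int_\Gamma|v|^2\lesssim|\lambda|\|v\|_*^2+q(v)$. Hence $R^2I_k(x)+R^4J_k(x)\lesssim h_k(x)+o(1)$. This settles (I) and (II).

\emph{Case} (III). Here $\delta\approx1$ on $\supp v$, $|\lambda|\approx R^2\rho^{-2}$ and $|\lambda|\ell^2=o(1)$. The real part of \eqref{eq:cacc} gives $q(v)\lesssim H$. Let $W:=v(\Phi(\cdot),0)$. By (S4), $\|W\|^2_{\rH^\eps}\lesssim h_k(x)+o(1)$. Let $\zeta_0$ be a mollification of $W$ at scale $1/R$. Then $\zeta_0$ is bounded, and
\[
\|W-\zeta_0\|_{\rL^2}\lesssim R^{-\eps}\|W\|_{\rH^\eps},\qquad\|\zeta_0\|_{\rH^1}\lesssim R\,\|W\|_{\rL^2}.
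\]
We insert $w=\eta^2\zeta$ in \eqref{eq:green}, where $\zeta:=\zeta_0\circ\Phi^{-1}$ is independent of $y$, and integrate by parts in the term containing $\beta u$. By \eqref{eq:grad} and $q(v)\lesssim H$, the right hand side is bounded by a multiple of $(HV\rho^{-2})^{1/2}\|\zeta_0\|_{\rH^1}\lesssim RH$. On the left hand side, $(f,w)_*$ and $\lambda\int_M\mu u\bar w$ are $o(V\rho^{-2})$. Hence $|\int_\Gamma\delta\eta^2u\bar\zeta|\lesssim RH/|\lambda|\lesssim\rho^2H/R$, and
\[
V I_k(x)\lesssim\int_\Gamma\delta\eta^2u\,\bar v\le\Bigl|\int_\Gamma\delta\eta^2u\,\bar\zeta\Bigr|+\int_\Gamma\delta\eta^2|u|\,|v-\zeta|\lesssim(R^{-1}+R^{-\eps})\,\rho^2H .\qedhere
\]
\end{proof}

\begin{step}\label{s3}
Let $x'$ range over the regular points with $|x'-x|\le C\rho$. In the boundary regime $h_k(x)\lesssim\sup I_k(x')+o(1)$. In the bulk regime $h_k(x)\lesssim\sup(I_k+J_k)(x')+o(1)$.
\end{step}

\begin{proof}
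In the bulk regime $\ell=\rho^2$ does not depend on the centre, and the heights $y\ge\rho$ contribute $o(1)$. So the claim is Lemma~\ref{lem:cover}.

In the boundary regime let $\varphi:=u|_\Gamma$. By \eqref{eq:dir} we have $|u-L_0\varphi|\lesssim|\lambda|^{1/2}y$. Together with \eqref{eq:poi} this gives
\[
|u(\Phi X,y)|^2\lesssim\int_{|z|\le\ell/\sqrt\rho}\frac{y\,|\varphi(\Phi X+z)|^2}{(y+|z|)^{m+1}}\,dz+\frac{y\sqrt\rho}\ell+|\lambda|y^2 .
\]
The last two terms contribute $O(\sqrt\rho+|\lambda|\ell^2)=o(1)$ to $h_k(x)$. By (S1), a translation by $z$ with $|z|\le\ell/\sqrt\rho$ changes $G_\rho^{1/2}$ by $O(\sqrt\rho\,\ell|\xi|)$. On the other hand $G_\rho^{1/2}\gtrsim\ell|\xi|$ on $\Phi(\Ba)$. So $\Phi+z$ is a $\rho$-chart with uniform constant, and Lemma~\ref{lem:cover} gives $\int_\Ba|\varphi(\Phi X+z)|^2dX\lesssim\sup I_k(x')$. Integration over $z$ and $y$ proves the claim.
\end{proof}

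\begin{step}
$\int_\Ba|u_k(\Phi_{x_k,r}(X),0)|^2\,dX\to0$.
\end{step}

\begin{proof}
The number
\[
\mathfrak h:=\sup_{L}\ \limsup_{k\to\infty}\ \sup\{h_k(x):x\text{ regular},\ |x-x_k|\le L\rho\}
\]
is finite because $(u_k)$ is bounded. Steps~\ref{s2} and~\ref{s3} give $\mathfrak h\le CR^{-\eps}\mathfrak h$ with $C$ independent of $R$. We fix $R$ so large that this forces $\mathfrak h=0$. By (S1), $\Phi_{x_k,r}$ is a $\rho$-chart whose constant depends only on $R$. Since $I_k\le h_k$, the claim follows from Lemma~\ref{lem:cover}.
\end{proof}

The last step contradicts Step~\ref{s1}, and Proposition~\ref{prop:key} is proved.
\end{proof}

We shall use the proposition as follows. Suppose that \eqref{eq:res} fails for large $\lambda$ in a subset of the sector $|\arg\lambda|\le\omega$. Then there are $\lambda_k\to\infty$ in this set and $u_k\in\sD$ with $\|u_k\|=1$ and $\|(\lambda_k-A)u_k\|=o(|\lambda_k|)$. By \eqref{eq:dir} we have $\|u_k|_\Gamma\|\gtrsim1$. So in any prescribed dense subset of $\Gamma$ we find $x_k$ with $|u_k(x_k)|\gtrsim1$. Dividing by $u_k(x_k)$ and passing to a subsequence, we obtain sequences as in Proposition~\ref{prop:key}.

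\section{The Dirichlet-to-Neumann Operator and the Proofs of the Main Results}\label{sec:nec}

The necessary conditions rest on a local version of one implication in \cite[Thm.~3.1]{BE19}.

\begin{lem}\label{lem:transfer}
Suppose that \eqref{eq:res} holds for all large $\lambda$ on a ray different from the negative half-axis. Let $K\subseteq\{\delta>0\}$ be compact. Then
\[
|\lambda|\,\|\varphi\|\lesssim\|(\lambda\delta-N)\varphi\|
\]
for all large $\lambda$ on this ray and all $\varphi\in\rC^\infty(\Gamma)$ supported in $K$.
\end{lem}

\begin{proof}
Choose $\zeta\in\rC^\infty(M)$ with $\zeta=1$ near $K$ and $\delta>0$ on $\Gamma\cap\supp\zeta$. Put $u:=\zeta L_\lambda\varphi$. By local elliptic regularity $|\nabla L_0\varphi|\lesssim\|\varphi\|$ on $\supp(1-\zeta)$. Together with \eqref{eq:dir} this gives
\[
\|(\lambda-A)u\|+\|Bu-N\varphi\|\lesssim|\lambda|^{1/2}\|\varphi\| .
\]
Hence $g:=Bu-\delta Au|_\Gamma$ satisfies $\|g\|\lesssim\|(\lambda\delta-N)\varphi\|+|\lambda|^{1/2}\|\varphi\|$, and $\supp g\subseteq\supp\zeta$. Take $\psi\in\rC_c^\infty[0,1)$ with $\psi(t)=t^2/2$ near $0$, and put $w_\eps:=(g/\delta)(x)\,\eps^2\psi(y/\eps)$. Then $u+w_\eps\in\sD$ has trace $\varphi$. As $\eps\to0$ we have $\|w_\eps\|\to0$ and $\limsup\|Aw_\eps\|\lesssim\|g\|$. So \eqref{eq:res} yields $|\lambda|\|\varphi\|\lesssim\|(\lambda\delta-N)\varphi\|+|\lambda|^{1/2}\|\varphi\|$, and the last term is absorbed.
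\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first show that \eqref{eq:drift} and \eqref{eq:U} are equivalent. Assume \eqref{eq:U} for $r\le r_0$. Given $(x,\xi)$, put $r^{-1}:=r_0^{-1}+\sum_{\sZ'}|\langle Z(x),\xi\rangle|^{1/d(Z)}$. Then $G_r'(x,\xi)\lesssim1$, hence $r^2|\langle\beta(x),\xi\rangle|\lesssim1$. This is \eqref{eq:drift}. Conversely, \eqref{eq:drift} shows that $G_r'\le1$ implies $r^2|\langle\beta,\xi\rangle|\lesssim1$ for $r\le1$. By homogeneity, $r^4\langle\beta,\xi\rangle^2\lesssim G_r'$. If \eqref{eq:U} failed, this would give $|\hat\beta F|\lesssim\sum_{\sZ'}|\hat ZF|=0$ in Lemma~\ref{lem:clock}, which is impossible.

\smallskip
(c)$\Rightarrow$(a). Suppose that \eqref{eq:res} fails on the imaginary axis. We obtain sequences as in Proposition~\ref{prop:key} with $\omega=\frac\pi2$, $\Re\lambda_k=0$ and $x_k\in\Gamma_0$. If $\delta(x_\infty)>0$, we are in case (III). Otherwise $\mu(x_\infty)>0$, and we are in case (I). Both are excluded.

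\smallskip
(a)$\Rightarrow$(b) follows from Lemma~\ref{lem:transfer}.

\smallskip
(b)$\Rightarrow$(c). We begin with a bound for the nonlocal part of $N$. For small $\varrho>0$, the scaled local $\mathrm W^{2,p}$-estimate at the boundary gives
\[
|\partial_\nu L_0\varphi(x)|\lesssim\varrho^{-1}\|\varphi\|+\varrho\sup_{|x'-x|\le\varrho}|D^2\varphi(x')| .
\]
If $\mu(x)>0$, take $\varrho=r^2\mu(x)$ with $r$ small. Then $\mu\approx\mu(x)$ on this ball. Since $\mu^2|D^2\varphi|\lesssim\sum|Y_iY_j\varphi|+\sum|Y_i\varphi|$, we obtain
\begin{equation}\label{eq:nonloc}
r^2\|\mu\,\partial_\nu L_0\varphi\|\lesssim\|\varphi\|+\sum_i\|r^2Y_i\varphi\|+\sum_{i,j}\|r^4Y_iY_j\varphi\| .
\end{equation}

Now suppose that \eqref{eq:U} fails, and apply Lemma~\ref{lem:clock}. By (iii) we have $\delta(x_\infty)>0$. Let $K\subseteq\{\delta>0\}$ be a compact neighbourhood of $x_\infty$. Given $\eps>0$, choose a smooth $\psi$ with $\|\psi\|=1$, supported so close to $X^0$ that $|\hat\beta F-1|\le\eps$ on $\supp\psi$. For $t>0$ put
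\[
\varphi_k:=(e^{itF}\psi)\circ\Phi_k^{-1},\qquad\tau_k:=t\,r_k^{-2}/\delta(x_\infty).
\]
The fields $\hat X_j$ and $\hat Y_i$ annihilate $F$. So Lemma~\ref{lem:clock}.(i) and \eqref{eq:nonloc} give
\[
\limsup_{k\to\infty}\,r_k^2\|(i\tau_k\delta-N)\varphi_k\|\le\eps t+C_\psi,
\]
with $C_\psi$ independent of $t$. Then (b) implies $t\le C\delta(x_\infty)(\eps t+C_\psi)$. This is false if $\eps$ is small and $t$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (b), and let $\vartheta<\frac\pi2$ be the right hand side of \eqref{eq:angle}. Suppose that \eqref{eq:res} fails in a sector $|\arg\lambda|\le\omega<\pi-\vartheta$. We then obtain sequences as in case (I) or (II) of Proposition~\ref{prop:key}, which is impossible. This proves (a) and the second inequality in \eqref{eq:angle}.

\smallskip
Next let $(x_0,\xi_0)\in\Sigma$ with $\delta(x_0)>0$, and let $\mm_0:=\mm(x_0,\xi_0)$ be non-real. We claim that \eqref{eq:res} fails on the ray through $-\mm_0$. This gives the first inequality in \eqref{eq:angle}. It also gives (a)$\Rightarrow$(b), since at a point with $\Re\mm=0$ we have $\delta>0$ and the ray is imaginary.

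Take coordinates centred at $x_0$. For $\psi\in\rC_c^\infty(\R^m)$ and $\tau\to\infty$ consider, as in \cite{Mel71}, the wave packets $\varphi_\tau(x):=e^{i\tau x\cdot\xi_0}\psi(\sqrt\tau x)$. Let $Q^w$ be the Weyl quantization of the form $Q$ at $(x_0,\xi_0)$. Taylor expansion of $\alpha$ and of the symbol of $\partial_\nu L_0$ gives, uniformly on $\Gamma$,
\begin{align*}
-\dv(\alpha\nabla\varphi_\tau)&=\tau e^{i\tau x\cdot\xi_0}(Q^w\psi)(\sqrt\tau x)+O(\sqrt\tau),\\
(\mu\,\partial_\nu L_0-\beta-\gamma)\varphi_\tau&=\tau\bigl(\mu(x_0)-i\langle\beta(x_0),\xi_0\rangle\bigr)\varphi_\tau+O(\sqrt\tau).
\end{align*}
If the claim were false, Lemma~\ref{lem:transfer} with $\lambda=-\tau\mm_0/\delta(x_0)$ would yield
\begin{equation}\label{eq:osc}
\|\psi\|\le C\|(Q^w-\Trp(x_0,\xi_0))\psi\|
\end{equation}
for all $\psi\in\rC_c^\infty(\R^m)$, and hence for all Schwartz functions.

In the coordinates of \eqref{eq:nf}, the Gaussian $\psi_\eps:=\exp(-\frac12\sum_{j\le k}x_j^2-\frac1{2\eps}\sum_{j>k}x_j^2)$ satisfies
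\[
\|(Q^w-\Trp)\psi_\eps\|_{\rL^2}\lesssim\eps\,\|\psi_\eps\|_{\rL^2}.
\]
The symplectic change of coordinates is implemented by a unitary metaplectic operator, which maps complex Gaussians to complex Gaussians \cite[Chap.~4]{Fol89}. So the same estimate holds in the original coordinates for some Gaussian $\psi_\eps$. There $(Q^w-\Trp)\psi_\eps=p_\eps\psi_\eps$ with a polynomial $p_\eps$ of degree at most $2$. A real linear substitution turns $|\psi_\eps|$ into a multiple of $e^{-|x|^2}$, and all norms on the polynomials of degree at most $2$ are equivalent. Therefore
\[
\frac{\|p_\eps\psi_\eps\|}{\|\psi_\eps\|}\le C_m\frac{\|p_\eps\psi_\eps\|_{\rL^2}}{\|\psi_\eps\|_{\rL^2}}\lesssim\eps .
\]
This contradicts \eqref{eq:osc} and completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Reflecting Boundary Conditions}
We have $\Im\mm=0$ on the fibre of $\Sigma$ over $x$ exactly when $\beta(x)$ lies in the range of $\alpha(x)$. So Theorem~\ref{thm:B} has the following consequence.

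\begin{cor}
Let $\mu>0$ on $\Gamma$. Then $A^B$ generates an analytic semigroup on $\rC(M)$ for every choice of $\alpha,\beta,\gamma,\delta$ in Setting~\ref{set}. Moreover, the following holds.
\begin{enumerate}[(i)]
\item The angle is $\frac\pi2$ if $\beta(x)$ lies in the range of $\alpha(x)$ for all $x\in\supp\delta$, in particular if $\delta=0$. For $\delta>0$ this condition is also necessary.
\item If $\alpha=0$, the angle $\theta$ is given by $\cot\theta=\sup_{\{\delta>0\}}|\beta|/\mu$.
\end{enumerate}
\end{cor}

For smooth data, (i) contains the results on the angle $\frac\pi2$ in \cite{Eng03}, \cite{BE19} and \cite{Bin20b}.

\subsection{The Ball in $\R^4$}
Consider \eqref{eq:ball} with $a>0$. Then $\Sigma$ consists of the unit covectors dual to $\pm X_3$, and $\mm=\mu+2a\mp ip$. Hence the angle is exactly $\arctan\frac{\mu+2a}{|p|}$, even for $\mu=0$. For $a=0<\mu$ the same formula follows from (ii) above.

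\subsection{First Order Conditions and Planar Domains}

\begin{cor}
Let $\Gamma,X_j,\beta,\mu$ be real-analytic, with $\mu\not\equiv0$ on each component of $\Gamma$. Assume that $\alpha=0$ or $\dim M=2$. Then $A^B$ generates an analytic semigroup if and only if
\[
\langle\beta(x),\xi\rangle^2\le C\bigl(\alpha(x,\xi)+\mu(x)^2|\xi|^2\bigr)\quad\text{on }T^*\Gamma .
\]
\end{cor}

\begin{proof}
The module generated by the $X_j$ and $Y_i$ is closed under brackets. This is clear if $\alpha=0$. If $\dim\Gamma=1$, the module is locally generated by one field $x^k\partial_x$. Put $p^2:=\alpha+\mu^2|\xi|^2$. Then the right hand side of \eqref{eq:drift} lies between multiples of $1+p$ and $1+p^2$. By homogeneity in $\xi$, \eqref{eq:drift} is equivalent to $|\langle\beta,\xi\rangle|\lesssim p$.
\end{proof}

\subsection{Degeneracy of Higher Order}
Let $\Gamma$ be a flat two-dimensional torus and $\delta=1$. For integers $i\ge1$ and $j,k\ge0$ take
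\[
X_1=\partial_1,\qquad X_2=(\sin x_1)^i\partial_2,\qquad\beta=(\sin x_1)^j\partial_2,\qquad\mu=(\sin x_1)^{2k}.
\]

\begin{cor}
The semigroup is analytic if and only if $j\ge l:=\min\{i-1,2k\}$.
\end{cor}

\begin{proof}
If $j\ge l$, then $\beta$ is a smooth combination of $X_2$, $[X_1,X_2]$ and $\mu\partial_2$. This implies \eqref{eq:drift}. Conversely, by induction the $\partial_2$-coefficient of $Z\in\sZ'$ vanishes at $x_1=0$ to order at least $l+2-d(Z)$. For $\xi=(0,x_1^{-l-2})$ and $x_1\downarrow0$, \eqref{eq:drift} thus gives $x_1^{j-l-2}\lesssim x_1^{-2}$. Hence $j\ge l$.
\end{proof}

\section{Conclusion}
The equivalence in \cite{BE19} transfers the question of analyticity to the Dirichlet-to-Neumann operator. The results above answer it in terms of the coefficients. For boundary conditions of finite type,
\[
A^B\text{ generates an analytic semigroup}\quad\iff\quad\text{the drift satisfies \eqref{eq:drift}},
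\]
and for dynamic conditions with $\mu+\Trp>0$ on $\Sigma$ the angle equals $\frac\pi2-\sup_\Sigma|\arg\mm|$. We have not determined the angle when $\mm$ has zeros, or when the two bounds in \eqref{eq:angle} differ. Conditions which are not of finite type and for which $\mm$ has zeros are not covered, and neither are the jump terms in Wentzell's general condition.

\end{document}
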